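\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\hH}{\widehat H}
\newcommand{\al}{\langle\alpha\rangle}

\begin{document}

\title[Farrell cohomology of pure mapping class groups]{The splitting of centralizers and the pure mapping class groups with elementary abelian Farrell cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when an element of prime order in a pure mapping class group generates a direct factor of its centralizer. From this we decide, for every genus, every number of punctures and every prime $p$, whether the $p$-primary part of the Farrell cohomology is elementary abelian. We also show that its exponent is unbounded among pure mapping class groups whose finite subgroups have order at most $p$. We finish with a closed formula for a family of these cohomology groups.
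\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g$ with $m\geqslant0$ punctures, which we regard as marked points. The pure mapping class group $P\Ga_g^m$ is the group of isotopy classes of orientation preserving diffeomorphisms of $S$ fixing each marked point. It has finite virtual cohomological dimension (vcd). Its Farrell cohomology $\hH^*(P\Ga_g^m,\Z)$ is therefore defined, and agrees with ordinary cohomology above the vcd. We call the $p$-primary part $\hH^*(P\Ga_g^m,\Z)_{(p)}$ \emph{elementary abelian} if it is annihilated by $p$; this includes the case in which it vanishes. Since $P\Ga_0^m$ is torsion free and $P\Ga_1^0\cong P\Ga_1^1$, we assume throughout that $g\geqslant1$ and $(g,m)\ne(1,0)$.

Xia \cite{X} determined when $P\Ga_g^0$ has $p$-periodic cohomology. Lu \cite{Lu1,Lu2} proved periodicity for $m\geqslant1$ and made computations in low genus. Chen, Glover and Jensen \cite[Theorem 5.6]{CGJ} proved that the $p$-primary part is elementary abelian in two ranges:
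\begin{gather*}
p\text{ odd},\quad g=n(p-1)/2,\quad n-p+3\leqslant m\leqslant n+2;\\
p=2,\quad \max(3,2g-1)\leqslant m\leqslant 2g+2.
\end{gather*}
They also computed it for the two largest values of $m$ in each range. In these ranges the quotient of $S$ by any element of order $p$ is a sphere, and their proof rests on splitting the center off a braid group.

Our main result, Theorem~\ref{main}, replaces these ranges by a necessary and sufficient condition valid for all $g$, $m$ and $p$. For odd $p$ the condition is governed by the residue of $g$ modulo $p(p-1)/2$. For example, if $g=n(p-1)/2$ and $m\geqslant3$, the exact range is $m\geqslant n-pn_0+3$, where $n_0$ is the least positive residue of $n$ modulo $p$. The proof has to treat quotient surfaces of every genus, and the answer cannot be read off from the finite subgroups. Indeed, Theorem~\ref{large} gives pure mapping class groups with torsion of arbitrarily large $p$-power order in their Farrell cohomology and with no finite subgroup of order greater than $p$. Brown had asked whether the least common multiple of the orders of the finite subgroups annihilates Farrell cohomology; counterexamples among other groups are due to Adem \cite{A}, Adem and Carlson \cite{AC}, and Leary \cite{Le}. We do not determine the exact exponent when it exceeds $p$. Lastly, Theorem~\ref{explicit} extends the computation of \cite{CGJ} at odd primes to all $m\geqslant3$ in the first range above.

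The link between the exponent and the splitting of centralizers is due to Leary \cite{Le}. For free actions with quotient of genus at least $4$, the abelianization of the centralizer was found by Sato \cite{S} for $p=2$ and by Zhong \cite{Z} for odd $p$. Zhong's work uses the Prym representation and contains that case of Proposition~\ref{split}(1). Related computations of Picard groups of stacks of cyclic covers appear in \cite{PTT}. The homological stability argument in Section 4 is adapted from Putman \cite{P}.

Section 2 collects background and reduces the problem to a question about centralizers. Section 3 answers that question in the cases we need. Section 4, which is used only for Theorem~\ref{large}, concerns powers of an Euler class. The theorems on Farrell cohomology are proved in Section 5.

\section{Cyclic covers and Farrell cohomology}

Let $\alpha\in P\Ga_g^m$ have prime order $p$, and represent it by a diffeomorphism of order $p$. Let $\pi:S\to X=S/\al$ be the quotient map, $h$ the genus of $X$, and $x_1,\dots,x_k$ the branch points, the first $m$ being the images of the marked points. We call $(h,k)$ the \emph{type} of $\alpha$ and put $r=2h-2+k$. The Riemann--Hurwitz formula reads
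\begin{equation}\label{RH}
2g=2ph+(k-2)(p-1)=2h+(p-1)r.
\end{equation}
The cover is classified by a class $f\in H^1(X-\{x_1,\dots,x_k\},\F_p)$. Its values $a_i$ on small positive loops around the $x_i$ are nonzero and have sum zero. We call $(a_1,\dots,a_k)$ the \emph{fixed point data}. Conversely, any such data define a cover. Thus a type $(h,k)$ occurs in $P\Ga_g^m$ exactly when $h\geqslant0$, $k\geqslant m$, $k\ne1$ and (\ref{RH}) holds.

\begin{lem}\label{push}
Let $Z$ be a connected oriented surface of finite type. Suppose $f,f'\in H^1(Z,\F_p)$ agree on all peripheral loops and are nonzero on one of them. Then a diffeomorphism fixing the boundary and the punctures carries $f$ to $f'$.
\end{lem}

\begin{proof}
The class $f-f'$ extends over the closed surface, so it is given by intersection with a loop. Let $c$ be a peripheral loop with $f(c)\ne0$. Pushing the corresponding puncture or boundary circle around a loop $\gamma$ adds $\pm f(c)\langle\gamma,\cdot\rangle$ to $f$. A suitable $\gamma$ gives $f'$.
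\end{proof}

Let $C$ be the centralizer of $\alpha$ in $P\Ga_g^m$ and let $Q=C/\al$. By \cite{BH,MH}, $C$ is the group of components of the group of orientation preserving diffeomorphisms which commute with $\alpha$ and fix the marked points. Accordingly, $Q$ is the group of mapping classes of $(X,\{x_1,\dots,x_k\})$ which preserve $f$ and fix $x_1,\dots,x_m$. We say that $\alpha$ \emph{splits} if $\al$ is a direct factor of $C$. Equivalently, some homomorphism $\chi:C\to\F_p$ has $\chi(\alpha)\ne0$.

Suppose that $m\geqslant1$. A finite subgroup of $P\Ga_g^m$ acts faithfully by rotations on the tangent plane at the first marked point. Hence it is cyclic, and $C$ is also the normalizer of $\al$. Let $e\in H^2(C,\Z)$ be the Euler class of this plane, and let $\bar e\in H^2(Q,\Z)$ be that of the tangent plane of $X$ at $x_1$. The class $e$ restricts to a generator of $H^2(\al,\Z)$. Since $\pi$ is locally $z\mapsto z^p$, we have
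\begin{equation}\label{pe}
\bar e=pe\quad\text{in }H^2(C,\Z).
\end{equation}

We use the following two general results.

\begin{thm}[{\cite[X.6.7, X.7.4]{Br}}]\label{Brown}
Let $\Ga$ have finite vcd and no subgroup $(\Z/p)^2$. Then the ring $\hH^*(\Ga,\Z)_{(p)}$ has a unit of positive degree, and
$$\hH^*(\Ga,\Z)_{(p)}\cong\prod_P\hH^*(N_\Ga(P),\Z)_{(p)},$$
where $P$ runs over the conjugacy classes of subgroups of order $p$.
\end{thm}

\begin{thm}[{\cite[Corollary 1]{Le}}]\label{Leary}
Let $P$ be a subgroup of order $p$ of a group $G$. If a class of order $p$ in $H^{2i}(G,\Z)$, $i>0$, restricts to a generator of $H^{2i}(P,\Z)$, then $P$ is a direct factor of its centralizer.
\end{thm}

\begin{lem}\label{criterion}
Let $\Ga=P\Ga_g^m$. Then $\hH^*(\Ga,\Z)_{(p)}$ is elementary abelian if and only if $\Ga$ has no subgroup $(\Z/p)^2$ and every element of order $p$ splits. In that case $\Ga$ has no subgroup of order $p^2$, and for each $\alpha$ of order $p$,
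\begin{equation}\label{Kun}
\hH^i(C,\Z)_{(p)}\cong\bigoplus_{j\equiv i\ (\mathrm{mod}\ 2)}H^j(Q,\F_p).
\end{equation}
\end{lem}

\begin{proof}
Suppose $p$ annihilates $\hH^*(\Ga,\Z)_{(p)}$. Restriction preserves the identity, and $\hH^0(G,\Z)=\Z/|G|$ for finite $G$. So $\Ga$ has no subgroup of order $p^2$. A high even power of the unit in Theorem~\ref{Brown} is an ordinary cohomology class, killed by $p$, which restricts to a generator on every subgroup of order $p$. Theorem~\ref{Leary} now gives the splitting.

Conversely, suppose both conditions hold. Then $C\cong\al\times Q$ and $Q$ has no $p$-torsion. Hence the cohomology of $Q$ with $p$-local coefficients vanishes in high degrees. The K\"unneth formula gives (\ref{Kun}) for large $i$, and periodicity gives it for all $i$. The index of $C$ in the normalizer of $\al$ divides $p-1$, so restriction to $C$ is injective on $p$-primary parts. Theorem~\ref{Brown} finishes the proof.
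\end{proof}

\section{The splitting of centralizers of elements of prime order}

We first give four sufficient conditions for splitting. The second is already contained in the proof of \cite[Lemma 5.4]{CGJ}.

\begin{prop}\label{split}
An element $\alpha\in P\Ga_g^m$ of order $p$ and type $(h,k)$ splits in each of the following cases:
\begin{itemize}
\item[(1)] $p\nmid r$;
\item[(2)] $h=0$ and $m\geqslant3$;
\item[(3)] $h=1$, $m\geqslant1$ and $p\geqslant5$;
\item[(4)] $h=1$, $p=2$, $k\equiv2\pmod4$ and $m\geqslant k-1$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $\zeta$ be a primitive $p$-th root of unity and $K=\Q(\zeta)$. The nontrivial eigenspaces of $\alpha$ on $H_1(S,K)$ are Galois conjugate, so each has dimension $(2g-2h)/(p-1)=r$. The determinant on the $\zeta$-eigenspace gives a homomorphism from $C$ to the $\F_p$-vector space $K^*/K^{*p}$. It sends $\alpha$ to $\zeta^r$. This is not a $p$-th power, because $K$ has no root of unity of order $p^2$.

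(2), (3) The class $\bar e$ is pulled back from $P\Ga_0^3=1$ in case (2). In case (3) it is pulled back from $P\Ga_1^1=SL_2(\Z)$, whose second cohomology is $\Z/12$. By (\ref{pe}), Theorem~\ref{Leary} applies to $e$ in case (2) and to $12e$ in case (3).

(4) Here $C$ fixes every branch point. The fixed locus of $\alpha$ in Teichm\"uller space is contractible. The Borel construction therefore gives a family $\pi:\mathcal S\to\mathcal X$ over $BC$ of double covers of Riemann surfaces of genus one, branched along sections $x_1,\dots,x_k$. Write $\pi_*\mathcal O=\mathcal O\oplus L^{-1}$, so that $L^2=\mathcal O(x_1+\dots+x_k)$. Let $d_j\in H^2(C,\Z)$ be the first Chern class of the virtual bundle $H^0(L^j)-H^1(L^j)$ of fibrewise cohomology.

The vertical cotangent bundle $\omega$ of $\mathcal X$ is the pullback of the line bundle $H^0(\omega)$ on $BC$. This line bundle has class $-\bar e$, and each tangent line $T_{x_i}$ has class $\bar e$. From Serre duality, the sequence $0\to\mathcal O\to L^2\to\bigoplus T_{x_i}\to0$, and the fact that $H^0(L)$ has rank $k/2$, we obtain
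$$d_0=-\bar e,\qquad d_2=(k-1)\bar e,\qquad d_{-1}=c_1(H^0(L\otimes\omega))=d_1-\tfrac k2\bar e.$$

We claim that $d_2-3d_1+3d_0-d_{-1}=0$. It suffices to check this on the $2$-skeleton of $BC$, which we may take finite. Over it $\mathcal X$ has dimension $4$, so $L$ is pulled back from $\C P^2$ and $([L]-1)^3[L]^{-1}=0$ in topological $K$-theory. The index of the family of $\bar\partial$-operators is a homomorphism on $K$-theory \cite{AS}, and the claim follows.

Substitution gives $4d_1=(3k/2-4)\bar e$. By (\ref{pe}), the class $(3k/2-4)e-2d_1$ is killed by $2$. Since $k/2$ is odd, it restricts nontrivially to $\al$. Apply Theorem~\ref{Leary}.
\end{proof}

We turn to obstructions. Through the end of Proposition~\ref{nonsplit}, assume $h\geqslant1$ and $k\geqslant3$, and let $\chi:C\to\F_p$ be a homomorphism.

Let $D\subset X$ be a disc whose boundary avoids the branch points. Every pure braid of the branch points in $D$ preserves $f$, and has a unique lift which is the identity outside $\pi^{-1}(D)$. This defines a homomorphism from the pure braid group of $D$ to $C$. Let $\tau_D$ be the image of the full twist. If $D$ contains exactly $x_i$ and $x_j$, put
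$$\chi_{ij}=\chi_{ji}=\chi(\tau_D).$$
This does not depend on $D$. Indeed, two such discs differ by a diffeomorphism fixing all branch points. There is a third branch point outside the disc, so Lemma~\ref{push} lets us correct the diffeomorphism outside the disc so that it preserves $f$. It then lifts to an element of $C$ conjugating one twist to the other.

\begin{lem}\label{zero}
Let $I\subset\{1,\dots,k\}$ satisfy $\sum_{i\in I}a_i=0$. Suppose either that $h\geqslant2$, or that $h=1$, $p\leqslant3$ and $I=\{1,\dots,k\}$. Then $\sum_{i<j,\ i,j\in I}\chi_{ij}=0$.
\end{lem}

\begin{proof}
Choose a disc $D$ containing exactly the $x_i$ with $i\in I$, and a disjoint disc containing the remaining branch points, if there are any. Let $Z$ be the complement of their interiors. Some class with data $(a_i)$ vanishes on $Z$. By Lemma~\ref{push} we may therefore choose the discs so that $f$ vanishes on $Z$. Acting on all $p$ sheets over $Z$ gives a homomorphism to $C$ from the mapping class group $\mathrm{Mod}(Z)$ relative to the boundary. It sends the twist about $\partial D$ to $\tau_D$.

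If $h\geqslant2$, capping the boundary induces an isomorphism on $H_1(\mathrm{Mod}(Z),\Z)$, which is $\Z/10$ for $h=2$ and zero otherwise \cite{K}. So the boundary twist is a product of commutators. In the other case $Z$ is a one-holed torus, and the boundary twist is a sixth power by the chain relation. Either way $\chi(\tau_D)=0$. Finally, in the abelianized pure braid group the full twist is the sum of the standard generators.
\end{proof}

The next lemma relates the $\chi_{ij}$ to $\chi(\alpha)$.

\begin{lem}\label{family}
Let $B$ be a closed connected oriented surface. Let $y_1,\dots,y_k:B\to X$ be maps such that $\sum a_i(y_i)_*=0$ on $H_1(B,\F_p)$. Let $n_{ij}$ be the intersection number of the graphs of $y_i$ and $y_j$ in $B\times X$, and let $d=\sum a_i\deg y_i$. Then
$$\sum_{i<j}n_{ij}\chi_{ij}=\pm d\,\chi(\alpha).$$
\end{lem}

\begin{proof}
After a homotopy, the graphs $\Delta_i$ meet only in transverse double points, which lie over distinct points $b_1,\dots,b_l$ of $B$. Choose one more point $b_0$ and put $F=\{b_0\}\times X$. By the K\"unneth formula, the hypothesis and $\sum a_i=0$,
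$$\sum a_i[\Delta_i]-d[F]=0\quad\text{in }H_2(B\times X,\F_p).$$
Let $A=F\cup\bigcup\Delta_i$. The cycle above is then the boundary of a class in
$$H_3(B\times X,A;\F_p)\cong H^1((B\times X)-A,\F_p).$$
Up to an overall sign, this class takes the value $a_i$ on a meridian of $\Delta_i$ and $-d$ on a meridian of $F$.

Complete the corresponding $\Z/p$-cover along the graphs. Over $B^\circ=B-\{b_0,\dots,b_l\}$ this gives a bundle of surfaces with a $\Z/p$-action and labelled fixed points. By Lemma~\ref{push} its fibre is isomorphic to $(S,\alpha)$. So its monodromy is a homomorphism $\pi_1(B^\circ)\to C$.

Near $b_0$ the family of branch points is trivial, and the monodromy around $b_0$ is the deck transformation $\alpha^{\pm d}$. Now let $b_\nu$ lie under a point of $\Delta_i\cap\Delta_j$ of sign $\epsilon$. Around $b_\nu$ the points $y_i$ and $y_j$ wind $\epsilon$ times about each other in a small disc $D$. Outside $D$ the cover extends across $b_\nu$. So the monodromy is conjugate to $\tau_D^{\pm\epsilon}$, with a sign that is the same for all $\nu$. The loops around $b_0,\dots,b_l$ have sum zero in $H_1(B^\circ,\Z)$. Applying $\chi$ gives the formula.
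\end{proof}

\begin{lem}\label{param}
There are $t_1,\dots,t_k,c\in\F_p$ with $\chi_{ij}=a_ia_j(t_i+t_j+c)$ for all $i\ne j$.
\end{lem}

\begin{proof}
Put $c_{ij}=\chi_{ij}/(a_ia_j)$, and choose integers $u_i$ with $u_ia_i=1$ in $\F_p$. Let $\rho,\sigma:\mathbb R/\Z\to X$ be loops crossing once. Given distinct $i,j,l,n$, apply Lemma~\ref{family} to $B=\mathbb R^2/\Z^2$ with
$$y_i=\rho(u_is),\quad y_j=\rho(-u_js),\quad y_l=\sigma(u_lt),\quad y_n=\sigma(-u_nt),$$
where $(s,t)$ are the coordinates of $B$ and the other maps are constant. All degrees vanish, and we get $c_{il}-c_{in}-c_{jl}+c_{jn}=0$.

Hence $\delta_{ij}=c_{il}-c_{jl}$ is independent of $l\ne i,j$; for $k=3$ this is automatic. We have $\delta_{ji}=-\delta_{ij}$ and
$$\delta_{ij}+\delta_{jl}+\delta_{li}=(c_{il}-c_{jl})+(c_{ji}-c_{li})+(c_{lj}-c_{ij})=0.$$
So $\delta_{ij}=t_i-t_j$ for suitable $t_i$. Then $c_{il}-t_i-t_l$ is symmetric and is unchanged when one index is replaced. It is therefore constant.
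\end{proof}

\begin{prop}\label{nonsplit}
Suppose the type $(h,k)$ occurs in $P\Ga_g^m$, with $k\geqslant3$ and $p\mid r$. Some element of this type fails to split in each of the following cases:
\begin{itemize}
\item[(1)] $p$ is odd and $h\geqslant2$;
\item[(2)] $p$ is odd, $h=1$, and either $p=3$ or $m=0$;
\item[(3)] $p=2$, $h=1$, and either $4\mid k$ or $m\leqslant k-2$.
\end{itemize}
\end{prop}

\begin{proof}
In each case we choose fixed point data with $a_1=a_2=1$ and show that every $\chi$ vanishes on $\alpha$.

Let $p$ be odd. Put $w_i=a_i(t_i+c/2)$ and $W=\sum w_i$, so that $\chi_{ij}=w_ia_j+w_ja_i$. The conclusion of Lemma~\ref{zero} becomes
\begin{equation}\label{R1}
\sum_{i\in I}a_iw_i=0.
\end{equation}
Apply Lemma~\ref{family} with $B=X$, with $y_1$ the identity, $y_2$ a hyperelliptic involution, and the other maps constant. The involution acts by $-1$ on $H_1$ and has Lefschetz number $2h+2$. So
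$$(2h+2)\chi_{12}+\sum_{j\geqslant3}(\chi_{1j}+\chi_{2j})=\pm2\chi(\alpha).$$
Since $\sum_{j\geqslant3}a_j=-2$, this reduces to
\begin{equation}\label{R2}
(h-1)(w_1+w_2)+W=\pm\chi(\alpha).
\end{equation}

(1) Let the data begin with $(1,1,-1,-1)$ if $k$ is even and with $(1,1,-2)$ if $k$ is odd, and continue with pairs $(1,-1)$. Apply (\ref{R1}) to all pairs of entries $1,-1$, and also to $I=\{1,2,3\}$ when $k$ is odd. For $k\geqslant4$ this shows that all $w_i$ are equal. For $k=3$ it gives $w_1+w_2=2w_3$. In every case $w_1+w_2=2w_3$ and $W=kw_3$. Then (\ref{R2}) gives $\pm\chi(\alpha)=rw_3=0$.

(2) Here $k=r$ is divisible by $p$, so we can take all $a_i=1$. By (\ref{R2}) it suffices to show that $W=0$. If $p=3$, this is (\ref{R1}). If $m=0$, Lemma~\ref{push} shows that $C$ induces every permutation of the branch points. Then the $\chi_{ij}$ are all equal. Hence so are the $w_i$, and $W=kw_1=0$.

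(3) Now all $a_i=1$, and $k\geqslant4$ is even. Put $T=\sum t_i$. Apply Lemma~\ref{family} to $B=X=\mathbb R^2/\Z^2$, with $y_1=(s,0)$, $y_2=(0,t)$, $y_3=(s,t)$ and the other maps constant. The graphs of two linear maps have intersection number the determinant of their difference. Since $d=1$, we get
$$\chi(\alpha)=\chi_{12}+\sum_{j\geqslant4}\chi_{3j}=T.$$
Lemma~\ref{zero} gives $(k-1)T+\binom k2c=0$. Thus $\chi(\alpha)=(k/2)c$, which vanishes if $4\mid k$.

If $m\leqslant k-2$, take a disc $D$ containing exactly $x_{k-1}$ and $x_k$. Its half twist lifts to an element of $C$ with square $\tau_D$, so $\chi_{k-1,k}=0$. Conjugation by this element shows that $\chi_{1,k-1}=\chi_{1k}$. Therefore $c=\chi_{1,k-1}+\chi_{1k}+\chi_{k-1,k}=0$.
\end{proof}

The remaining types are handled by finite subgroups.

\begin{lem}\label{square}
Suppose the type $(h,k)$ occurs in $P\Ga_g^m$ and $p\mid r$. If $h=0$ and $m\leqslant2$, or if $p$ is odd and $k\leqslant2$, then $P\Ga_g^m$ has an element of order $p^2$.
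\end{lem}

\begin{proof}
If $h=0$, then $p\mid k-2$, and the smooth projective model of $y^p=x(x^{k-2}-1)$ has genus $g$. Let $\xi$ be a primitive $p^2$-th root of unity. The automorphism $(x,y)\mapsto(\xi^px,\xi y)$ has order $p^2$ and fixes the points over $0$ and $\infty$.

Let $p$ be odd. If $k=2$, then $p\mid h$ and $m\leqslant2$. Take a $\Z/p^2$-cover of a surface of genus $h/p$, totally ramified over two points and unramified elsewhere. If $k=0$, then $p\mid h-1$ and $m=0$. Take a connected unramified $\Z/p^2$-cover of a surface of genus $1+(h-1)/p$. Both covers have genus $g$.
\end{proof}

\section{The Euler class of the quotient surface}

In this section $k=m\geqslant2$ is even and $a_i=(-1)^{i+1}$. Let $Y_h$ be a compact oriented surface of genus $h$ with $k$ parametrized boundary circles. Let $f\in H^1(Y_h,\F_p)$ take the value $a_i$ on the $i$-th circle, and let $M_h$ be the stabilizer of $f$ in $\mathrm{Mod}(Y_h)$. Forming the boundary connected sum with a one-holed torus along the first circle, and extending $f$ by zero, gives a map $M_h\to M_{h+1}$.

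The following lemma is a version of \cite[Theorem A]{P} with nonzero boundary values. We follow Putman's method.

\begin{lem}\label{stable}
For each $i$, the map $H_i(M_h,\Z)\to H_i(M_{h+1},\Z)$ is an isomorphism once $h$ exceeds a bound depending only on $i$.
\end{lem}

\begin{proof}
Let $J$ be an open interval in the first boundary circle. A tethered subsurface is a parametrized embedded subsurface with one boundary circle, joined to $J$ by an arc. Consider the simplicial complex whose vertices are isotopy classes of tethered subsurfaces and whose simplices are disjoint collections. Let $T_1$ be the subcomplex spanned by those of genus one on which $f$ vanishes. Let $T_2$ be spanned by all those of genus two, and let $T$ be spanned by both kinds. By \cite[Theorem D]{P}, $T_2$ is $(h-5)/3$-connected. This holds for any positive number of boundary circles, and with $J$ any nonempty finite union of disjoint open intervals.

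We obtain $T$ from $T_2$ by attaching $\sigma*L_\sigma$ along $\partial\sigma*L_\sigma$ for the simplices $\sigma$ of $T_1$, in order of dimension. Here $L_\sigma$ is the complex $T_2$ of the complement of $\sigma$. If $\dim\sigma=j$, then $L_\sigma$ is $(h-j-6)/3$-connected. So the pair being attached is $(j+1+(h-j-6)/3)$-connected, and $T$ is $(h-5)/3$-connected.

On a subsurface of genus two, $f$ is a multiple of intersection with a nonseparating simple closed curve. Hence every vertex of $T_2$ contains a tethered torus on which $f$ vanishes. Choosing one for each vertex defines a simplicial retraction $T\to T_1$. Thus $T_1$ is $(h-5)/3$-connected.

Order the vertices of each simplex of $T_1$ along $J$. The complement of a $j$-simplex is a copy of $Y_{h-j-1}$ on which $f$ has the same boundary values. By the classification of surfaces and Lemma~\ref{push}, $M_h$ acts transitively on $j$-simplices, with stabilizer $M_{h-j-1}$. One endpoint of an edge can be carried to the other by a diffeomorphism supported in the genus two subsurface which the edge determines. As $f$ vanishes there, this diffeomorphism lies in $M_h$, and it commutes with the stabilizer of the edge.

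These properties of the action are the hypotheses of Quillen's stability argument (see \cite{HV,P}). It gives stability in a range which depends only on the connectivity estimate.
\end{proof}

\begin{prop}\label{euler}
For each $s\geqslant1$ there is an integer $h_s$, independent of $p$ and $k$, with the following property. Put $N=p^s$. Let $\alpha$ have type $(h,k)$ and the data above, with $h\geqslant h_s$ and $2N\mid r$. Then $\bar e^{\,s}$ has order $N$ in $H^{2s}(Q,\Z/N)$.
\end{prop}

\begin{proof}
Consider the diffeomorphisms of $Y_h$ which preserve $f$ and, for some $j\in\Z/N$, rotate the $i$-th boundary circle through $2\pi ja_i/N$ for every $i$. Let $G_h$ be their group of isotopy classes relative to the boundary. Fractional twists in collars realize every $j$, so there is an exact sequence
$$1\to M_h\to G_h\to\Z/N\to1.$$
Capping the boundary circles with marked discs gives a map $G_h\to Q$. Under it, $\bar e$ pulls back to the inflation of a generator $z$ of $H^2(\Z/N,\Z)$. So it suffices to prove that $z^s$ has order $N$ in $H^{2s}(G_h,\Z/N)$.

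Attach to the first boundary circle an annulus with $N$ handles, placed symmetrically under rotation through $2\pi/N$. Extend $f$ by zero on the handles, and extend diffeomorphisms by rotations. This gives a map $G_h\to G_{h+N}$ over $\Z/N$, which on kernels is the $N$-fold stabilization. Choose $h_s$ so that Lemma~\ref{stable} applies in all degrees up to $2s$. Comparing Hochschild--Serre spectral sequences, we see that
$$H^{2s}(G_{h'},\Z/N)\to H^{2s}(G_h,\Z/N)$$
is injective whenever $h'\geqslant h$ and $h'\equiv h\pmod N$. It remains to find such an $h'$ for which $G_{h'}\to\Z/N$ has a section.

Choose a homomorphism $H_1(Y_u,\Z)\to\Z/pN$ with boundary values $(-1)^{i+1}$. Its reduction modulo $N$ defines a connected cover $Y'$ with $k$ boundary circles. The genus $h'$ of $Y'$ satisfies
$$h'-1+k/2=N(u-1+k/2).$$
Since $2N\mid r$, we have $h'\equiv h\pmod N$, and $h'\geqslant h$ for large $u$. On $Y'$ the homomorphism takes values in $N\Z/pN\Z\cong\F_p$. There it is invariant under the deck group and has boundary values $a_i$. By Lemma~\ref{push} we may identify $Y'$, with this class, with $(Y_{h'},f)$. The standard generator of the deck group rotates the $i$-th circle through $2\pi a_i/N$. So the deck group is the required section.
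\end{proof}

\section{The $p$-primary Farrell cohomology of pure mapping class groups}

For an odd prime $p$, let $h_0$ be the least nonnegative integer $h$ such that
\begin{equation}\label{h0}
\begin{gathered}
h\equiv g\pmod{p(p-1)/2},\\
h\ne0\ \text{ if }m\geqslant3,\qquad h\ne1\ \text{ if }m\geqslant1\text{ and }p\geqslant5.
\end{gathered}
\end{equation}
Define the integer
$$k_0=2+\frac{2(g-ph_0)}{p-1}.$$

\begin{thm}\label{main}
Let $g\geqslant1$ and $m\geqslant0$, with $(g,m)\ne(1,0)$.
\begin{itemize}
\item[(1)] Let $p$ be odd and $m\geqslant1$. Then $\hH^*(P\Ga_g^m,\Z)_{(p)}$ is elementary abelian if and only if $k_0<\max(m,2)$.
\item[(2)] Let $p$ be odd and $m=0$. Then $\hH^*(P\Ga_g^0,\Z)_{(p)}$ is elementary abelian if and only if $g\not\equiv1-p\pmod{p(p-1)/2}$ and either $k_0<0$ or $k_0=1$.
\item[(3)] The group $\hH^*(P\Ga_g^m,\Z)_{(2)}$ is elementary abelian if and only if $m\geqslant\max(3,2g-1)$ when $g$ is odd, and $m\geqslant\max(3,2g-3)$ when $g$ is even.
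\end{itemize}
\end{thm}

\begin{proof}
We apply Lemma~\ref{criterion}. Let $p$ be odd. By (\ref{RH}), $p$ divides $r$ exactly when $h\equiv g\pmod{p(p-1)/2}$. Call a type \emph{bad} if it occurs in $P\Ga_g^m$ and $h$ satisfies (\ref{h0}). An element whose type is not bad splits, by Proposition~\ref{split}(1)--(3).

Suppose a bad type $(h,k)$ exists. If $h=0$ or $k\leqslant2$, Lemma~\ref{square} gives an element of order $p^2$. Otherwise Proposition~\ref{nonsplit}(1) or (2) gives an element which does not split. In both cases the cohomology is not elementary abelian. Thus it is elementary abelian exactly when there is no bad type and no subgroup $(\Z/p)^2$.

Increasing $h$ by $p(p-1)/2$ in (\ref{RH}) decreases $k$ by $p^2$. So a bad type exists exactly when $k_0\geqslant m$ and $k_0\ne1$. For $m\geqslant1$ finite subgroups are cyclic, and (1) follows.

For (2) we must also account for subgroups $(\Z/p)^2$; compare \cite{X}. If such a group acts on $S$ with quotient of genus $u$ and $v$ branch points, then
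\begin{equation}\label{rank2}
2g-2=p^2(2u-2)+vp(p-1).
\end{equation}
If $u\geqslant1$, then $(p(u-1)+1,pv)$ is a bad type. If $u=0$, then $g\equiv1-p^2\equiv1-p\pmod{p(p-1)/2}$. Conversely, this congruence gives a solution of (\ref{rank2}) with $u=0$ and $v\geqslant3$. For a basis $\epsilon_1,\epsilon_2$ of $(\Z/p)^2$, take $v-2$ copies of $\epsilon_1$, together with $\epsilon_2$ and $-(v-2)\epsilon_1-\epsilon_2$, as local monodromies on the sphere. The resulting cover has genus $g$. This proves (2).

Let $p=2$. The types are the pairs $(h,2g+2-4h)$ with $2g+2-4h\geqslant m$, and $r$ is always even. If $m\leqslant2$, Lemma~\ref{square} gives an element of order $4$. Let $m\geqslant3$. Then finite subgroups are cyclic, and elements with $h=0$ split. If $m\geqslant2g-1$ there are no other elements of order $2$. If $g$ is even and $m\in\{2g-3,2g-2\}$, the only other type is $(1,2g-2)$, and Proposition~\ref{split}(4) applies. In all remaining cases this type occurs and Proposition~\ref{nonsplit}(3) applies.
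\end{proof}

For the genera considered in \cite{CGJ} the condition takes the following form.

\begin{cor}
Let $p$ be odd, $n\geqslant1$ and $m\geqslant3$. Let $n_0\in\{1,\dots,p\}$ be congruent to $n$ modulo $p$. Then $\hH^*(P\Ga^m_{n(p-1)/2},\Z)_{(p)}$ is elementary abelian if and only if $m\geqslant n-pn_0+3$.
\end{cor}

\begin{proof}
Here $h_0=n_0(p-1)/2$ and $k_0=n-pn_0+2$.
\end{proof}

Outside the range of Theorem~\ref{main}, the orders of the finite subgroups give no bound on the exponent.

\begin{thm}\label{large}
For every prime $p$ and every $s\geqslant1$, there are infinitely many pairs $(g,m)$ such that every finite subgroup of $P\Ga_g^m$ has order at most $p$, while $\hH^0(P\Ga_g^m,\Z)$ has an element of order $p^{s+1}$.
\end{thm}

\begin{proof}
Choose $h\geqslant h_s$, and then $m>2ph+2$ with $2p^s\mid 2h-2+m$. Put $g=ph+(m-2)(p-1)/2$. A finite subgroup of order $n$ fixes $m$ points, so the Riemann--Hurwitz formula gives $2g\geqslant(m-2)(n-1)$. Since $2g<(m-2)p$, we get $n\leqslant p$.

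Let $\alpha$ be as in Proposition~\ref{euler}, with $k=m$. Suppose $p^s$ annihilates $\hH^0(P\Ga_g^m,\Z)_{(p)}$. Then $cp^s$ annihilates the ring $\hH^*(C,\Z)$ for some integer $c$ prime to $p$. So $cp^se^l=0$ in $H^{2l}(C,\Z)$ for some $l>s$.

The tangent line at the first marked point is a $p$-th root of the tangent line at $x_1$, and $\al$ acts faithfully on it. Hence $BC$ is the homotopy pullback of $\bar e:BQ\to BS^1$ along the $p$-th power map of $BS^1$. In other words, it is the circle bundle over $BQ\times BS^1$ with Euler class $pt-\bar e$. Here $t$ generates $H^2(BS^1,\Z)$ and pulls back to $e$. By the Gysin sequence,
$$cp^st^l=(pt-\bar e)\sum_{i=0}^{l-1}y_it^{l-1-i}\quad\text{in }H^*(Q,\Z)[t]$$
for some $y_i\in H^{2i}(Q,\Z)$. Comparing coefficients gives $y_0=cp^{s-1}$ and $py_i=\bar ey_{i-1}$ for $1\leqslant i\leqslant s$. Therefore $p^sy_s=cp^{s-1}\bar e^{\,s}$. So $p^{s-1}\bar e^{\,s}=0$ in $H^{2s}(Q,\Z/p^s)$, contradicting Proposition~\ref{euler}.
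\end{proof}

We end with a computation. The number of vectors in $(\F_p^*)^l$ with sum zero, taken up to scalars, is
$$\nu_l=\frac{(p-1)^{l-1}+(-1)^l}{p}.$$
The cases $j=0,1$ of the next theorem are in \cite[Theorem 5.8]{CGJ}.

\begin{thm}\label{explicit}
Let $p$ be odd and $\max(3,n-p+3)\leqslant m\leqslant n+2$. Put $j=n+2-m$. For every $i$, the group $\hH^i(P\Ga^m_{n(p-1)/2},\Z)_{(p)}$ is elementary abelian of rank
$$\frac{(n-1)!}{2\,j!}\left[\nu_{n+2}\left(\binom{n+1}2-(-1)^{n+i}\right)+\nu_{n+1}\binom j2\right].$$
\end{thm}

\begin{proof}
By (\ref{RH}) the only type is $(0,n+2)$, and all such elements split. Let $\mathcal D$ be the set of fixed point data up to scalars. The conjugacy classes of subgroups of order $p$ correspond to the orbits on $\mathcal D$ of the group $\Sigma_j$ permuting the unmarked entries. For $a\in\mathcal D$ with stabilizer $\Sigma_a$, the group $Q=Q_a$ is the preimage of $\Sigma_a$ in the mapping class group of the sphere with $n+2$ punctures.

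Since $j<p$ and $H^*(P\Ga_0^{n+2},\Z)$ is torsion free, $Q_a$ has the same Betti numbers over $\F_p$ and over $\Q$. By Theorem~\ref{Brown} and (\ref{Kun}), the required rank is $(b+(-1)^iE)/2$. Here $b$ and $E$ are the sums, over the orbits, of the total Betti numbers and of the Euler characteristics of the $Q_a$.

As $m\geqslant3$, the group $\Sigma_j$ acts freely on the space $F_{n-1}(\C-\{0,1\})$ of ordered configurations. This is a $K(P\Ga_0^{n+2},1)$ with Euler characteristic $(-1)^{n-1}(n-1)!$. The sum of $1/|\Sigma_a|$ over the orbits is $\nu_{n+2}/j!$. Hence
$$E=(-1)^{n-1}(n-1)!\,\nu_{n+2}/j!.$$

Next, $b=\dim(\Q\mathcal D\otimes V)^{\Sigma_j}$, where $V=H^*(P\Ga_0^{n+2},\Q)$. By Lehrer \cite{Leh}, the total cohomology of $F_{n+1}(\C)$ is twice the representation of $\Sigma_{n+1}$ induced from the trivial representation of $\Sigma_2$. Using the first two points to normalize gives a $\Sigma_j$-equivariant homeomorphism
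$$F_{n+1}(\C)\cong\C\times\C^*\times F_{n-1}(\C-\{0,1\}).$$
So the character of $V$ is $(n+1)!/2$ at the identity, $(n-1)!$ at a transposition, and zero elsewhere. A transposition fixes $\nu_{n+1}$ elements of $\mathcal D$, as one sees by adding the two equal entries. Thus
$$b=\frac1{j!}\left[\nu_{n+2}\frac{(n+1)!}2+\binom j2\nu_{n+1}(n-1)!\right],$$
and the formula follows.
\end{proof}

\begin{rem}
Here are some instances of Theorems~\ref{main} and \ref{explicit}.
\begin{itemize}
\item[(a)] For $m\leqslant2$, the $3$-primary part is elementary abelian exactly in genera $1$, $2$ and $5$. For $m\geqslant3$, it is elementary abelian exactly when $m\geqslant g-6$, $m\geqslant g$ or $m\geqslant g-3$, according as $g\equiv0$, $1$ or $2\pmod3$.
\item[(b)] The largest $g$ for which $\hH^*(P\Ga_g^1,\Z)_{(5)}$ is elementary abelian is $51$.
\item[(c)] The Farrell cohomology of $P\Ga_{11}^0$ has elements of order $25$. The group has no subgroup of order $25$, since such a subgroup would be abelian and would act with a single branch point.
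\item[(d)] The group $\hH^i(P\Ga_8^3,\Z)_{(5)}$ is $(\Z/5)^{999}$ for even $i$ and $(\Z/5)^{1204}$ for odd $i$.
\end{itemize}
\end{rem}

\end{document}
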